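# Finite-size thresholds and resonance windows for half-quantum vortex deconfinement in a trapped spin-one condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by numerical work on mesoscopic antiferromagnetic condensates, we determine analytically when a central singly quantized vortex splits into two half-quantum vortices. The control parameters are the ratio $\gamma=c_2/c_0$ of spin-spin to density-density coupling and the cloud radius $R$ in healing lengths. We prove that the energetic threshold exceeds one at every size. For large clouds the excess is $1/(IR^2)$ in a box and $\ln(4.45R)/(IR^2)$ in a harmonic trap, where $I$ is a universal integral over the vortex core. An isolated cloud, however, does not dissociate at this threshold: conservation of angular momentum keeps the vortex nonlinearly stable well below it. Exponential splitting sets in at a second threshold, which lies *below* one by an amount of order $1/R$. On that scale, the instability is confined to windows of width $R^{-3/2}$, one for each dipolar spin wave. We obtain their positions, widths and growth rates in closed form for both traps.

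## I. Introduction

When a condensate has internal degrees of freedom, a phase winding of $\pi$ can be compensated by a rotation in spin space. The resulting half-quantum vortices (HQVs) were proposed for superfluid $^3$He [1] and later for spinor gases [2]. In an antiferromagnetic sodium condensate, a singly quantized vortex (SQV) has been seen to break up into two of them [3].

In an infinite system, the force between the two HQVs changes sign at $\gamma=c_2/c_0=1$ [4,5]. Rigorous Ginzburg–Landau results with prescribed boundary values single out the same coupling [6]. Shinn and Fischer [7] asked how a trap moves this point. They compared numerically the energies of an SQV and of a pair with prescribed phases and separation. For two cloud sizes they found critical ratios $1.9$ and $1.19$ in a box, and $2.3$ and $1.38$ in a harmonic trap.

Subsequent numerical Bogoliubov studies found dynamical splitting for repulsive intercomponent coupling, that is, for $\gamma<1$, in harmonic [8] and box [9] traps. For other vortices, such instabilities are known to arise from resonances between modes of opposite energy [10–13]. Their shape follows from a two-mode approximation [11,12], although for the doubly quantized vortex of Ref. [12] the mixing element had to be inferred from numerical data.

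Here we go beyond these works by deriving, with controlled errors:

1. the finite-size law for the energetic threshold, including its constants;
2. the dynamical threshold and the resonance windows below it, including the mixing elements;
3. nonlinear stability in a range where the energy criterion predicts dissociation.

## II. General setup and method

### A. Energy functional

We use the quasi-two-dimensional mean-field model of Ref. [7], in which a large negative quadratic Zeeman shift removes the $m_z=0$ component. Energies are measured in units of the chemical potential $\mu$, and lengths in units of $\hbar/\sqrt{2M\mu}$. With $n_\pm=|\psi_\pm|^2$ and $\gamma\ge0$,

$$
E=\int\Big[\sum_\pm\big(|\nabla\psi_\pm|^2+Vn_\pm\big)+\tfrac12(n_++n_-)^2+\tfrac\gamma2(n_+-n_-)^2\Big]d^2x . \tag{1}
$$

The dynamics is $i\partial_t\psi_\pm=\delta E/\delta\bar\psi_\pm$. We write $V=\nu r^2/R^2$. The box has $\nu=0$ and $\psi_\pm=0$ at $r=R$. The harmonic trap has $\nu=1$ and no wall. Put $s=r/R$, $\rho=1-\nu s^2$, and $\langle u,v\rangle=\int\bar uv\,r\,dr$, with norm $\|\cdot\|$.

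The SQV is $\psi_\pm=f(r)e^{i\varphi-it}/\sqrt2$, where $f>0$ solves

$$
H_1f=0,\qquad H_m=-\partial_r^2-\frac1r\partial_r+\frac{m^2}{r^2}+V+f^2-1 . \tag{2}
$$

The size parameter called $R/\xi_d$ in Ref. [7] is $\Lambda=\sqrt2\,\|f\|$ in these units.

Let $F$ be the profile in the infinite uniform system. It vanishes linearly at the origin and satisfies $F'>0$, $1-F=O(r^{-2})$ and $F'=O(r^{-3})$ [14]. Two of its integrals will appear:

$$
I=\int_0^\infty F^2F'^2\,r\,dr,\qquad
\ln C_0=\lim_{T\to\infty}\Big\{\int_0^T\Big[F'^2+\frac{F^2}{r^2}+\frac{(1-F^2)^2}2\Big]r\,dr-\ln T\Big\}. \tag{3}
$$

The second is the familiar core-energy constant, $C_0\approx1.464$ [15].

### B. Reduction to the dipolar spin channel

Write $\psi_\pm=e^{-it}(fe^{i\varphi}+\eta_d\pm\eta_s)/\sqrt2$, and let $N$ be the particle number. The quadratic part of $E-N$ is $\mathcal E_1[\eta_d]+\mathcal E_\gamma[\eta_s]$, where

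$$
\mathcal E_\gamma[\eta]=\int\Big[|\nabla\eta|^2+(V+f^2-1)|\eta|^2+2\gamma f^2\big(\operatorname{Re}e^{-i\varphi}\eta\big)^2\Big]d^2x .
$$

Only the spin perturbation $\eta_s$ separates the two cores. The density channel is a copy of the spin channel at $\gamma=1$.

For $l\ge0$, consider modes

$$
\eta=e^{i\varphi}\big[u\,e^{i(l\varphi-\omega t)}+\bar v\,e^{-i(l\varphi-\bar\omega t)}\big],
$$

and set $y=(a,b)=(v+u,v-u)=(f\alpha,f\theta)$. The energy form is proportional to

$$
Q^{(l)}_\gamma(y)=2\langle u,H_{1+l}u\rangle+2\langle v,H_{1-l}v\rangle+2\gamma\|fa\|^2 .
$$

Equation (2) gives $\langle f\theta,H_1f\theta\rangle=\|f\theta'\|^2$. For $y$ supported away from the origin, which is a dense class, we therefore have

$$
Q^{(l)}_\gamma=\int f^2\Big[|\alpha'|^2+|\theta'|^2+\frac{l^2(|\alpha|^2+|\theta|^2)-4l\operatorname{Re}\bar\alpha\theta}{r^2}+2\gamma f^2|\alpha|^2\Big]r\,dr . \tag{4}
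$$

The Bogoliubov equations read

$$
Q^{(l)}_\gamma(\cdot,y)+\omega B(\cdot,y)=0,\qquad B(y,\tilde y)=\langle a,\tilde b\rangle+\langle b,\tilde a\rangle . \tag{5}
$$

We abbreviate $B(y,y)$ by $B(y)$.

A mode with nonreal $\omega$ has $Q^{(l)}_\gamma(y)=B(y)=0$. If $Q^{(l)}_\gamma\ge0$, such a $y$ lies in its kernel, and Eq. (5) then forces $y=0$. A nonnegative form thus has only real frequencies. Since $H_m\ge0$ for $m\neq0$, only $l=1$ can be unstable, either energetically or dynamically.

We write $Q_\gamma=Q_\gamma^{(1)}$. With $A=H_1+r^{-2}$, this is the form of the operator

$$
(a,b)\mapsto\big((A+2\gamma f^2)a-2b/r^2,\;Ab-2a/r^2\big).
$$

Equation (2) and its derivative give

$$
(A+2f^2)f'-\frac{2f}{r^3}=-V'f,\qquad A\frac fr-\frac{2f'}{r^2}=0 . \tag{6}
$$

The energetic and dynamical thresholds are defined by

$$
\gamma_E=\inf\{\gamma:Q_\gamma\ge0\},\qquad \gamma_D=\sup\{\gamma:\text{Eq. (5) has a nonreal frequency}\}.
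$$

Thus $\gamma_E$ is the critical ratio for infinitesimal separation, with amplitudes and phases both free. Reference [7] uses a finite separation and prescribed phases.

### C. Estimates for large clouds

In the rest of Sec. II, $R$ is large, and $c,C$ denote positive constants independent of $R$. The thickness of the cloud's edge is $\delta=1$ for the box and $\delta=R^{1/3}$ for the harmonic trap. We put $r_e=R-\delta/2$ and write $\|\cdot\|_e$ for the norm on $r>r_e$.

#### 1. Vortex profile

With $W=1-V-r^{-2}$, Eq. (2) is $-\Delta f=(W-f^2)f$. The maximum principle gives $f\le1$. On any disc of radius $d$ about $x_0$ that avoids the origin and the wall,

$$
\min W-6/d^2\le f(x_0)^2\le\max(W)_++8/d^2 . \tag{7}
$$

For the lower bound, use as a subsolution the first Dirichlet eigenfunction of the disc, with squared height equal to the left side. Its eigenvalue is below $6/d^2$. For the upper bound, use the supersolution $U/(1-|x-x_0|^2/d^2)$, with $U^2$ equal to the right side.

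Equation (7) shows that $f^2(Rs)$ tends to $\rho(s)$ locally uniformly for $0<s<1$, and to zero for $s>1$. It also gives

$$
f^2\ge c\rho\quad(1\le r\le r_e),\qquad f\le C/\delta\quad(r\ge R-7\delta). \tag{8}
$$

For the second bound, which is trivial in the box, take $d=\delta$. For the first, take $d=\frac12\min(r,R-r)$ on $T\le r\le R-6\delta$, with $T$ large and fixed. Harnack's inequality covers the two remaining intervals.

For $r\le0.9R$, the function $w=f/\sqrt\rho$ obeys

$$
-w''-\beta w'+\rho(w^2-1)w+Pw=0,\qquad \beta=\frac1r+\frac{\partial_r\rho}\rho,\quad P=\frac1{r^2}-\frac{\Delta\sqrt\rho}{\sqrt\rho}.
$$

By Eq. (7) with $d=\sqrt r$, $w$ is close to one for $r\ge T$. Hence $1-w$ solves a linear equation with zeroth-order coefficient $\rho w(1+w)\ge c$ and source $Pw=O(r^{-2})$. Comparison with $C(r^{-2}+e^{-c(0.9R-r)})$ gives $1-w=O(r^{-2})$ up to $0.8R$.

The differentiated equation for $w'$ has coefficient $\rho(3w^2-1)+P-\beta'\ge c$ and source $O(r^{-3})$. The same comparison, followed by interior estimates, yields

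$$
|1-w|\le\frac C{(1+r)^2},\qquad |w'|+|w''|+|w'''|\le\frac C{(1+r)^3}\qquad(r\le R/2). \tag{9}
$$

Finally, $g=f/F$ satisfies $(rF^2g')'=rF^2g\,[V+F^2(g^2-1)]$. On $r\le\sqrt R$ we have $V\le CF^2/R$, and Eq. (9) gives $g(\sqrt R)=1+O(1/R)$. The maximum principle and interior estimates then give

$$
|f-F|+|f'-F'|\le C/R\qquad(r\le\sqrt R-1). \tag{10}
$$

#### 2. Perturbations

On functions supported in $r\ge R-\delta$, we have $H_1\ge c\delta^{-2}(r/R)^2$. To see this, conjugate by $\sqrt r$ and drop the positive terms $f^2$ and $3/(4r^2)$. In the box, the remaining operator is at least $\pi^2-1$.

In the harmonic trap, put $x=(r-R+\delta)/\delta$. The remaining operator is at least $\delta^{-2}(-\partial_x^2+2x-2)$. This exceeds $\delta^{-2}$, because the first zero of the Airy function is at $-2.338\ldots$. The weight $(r/R)^2$ then follows from $V\le H_1+1$.

Applying this bound with a cutoff that rises between $R-\delta$ and $r_e$ gives

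$$
\|(r/R)f\theta\|_e^2\le C\delta^2\int_{r>R-\delta}f^2|\theta'|^2r\,dr+C\int_{R-\delta}^{r_e}f^2|\theta|^2r\,dr . \tag{11}
$$

In particular, $\|f\|_e^2\le CR/\delta$. Together with Eq. (7), this gives $\Lambda/R\to1$ in the box. In the harmonic trap, the choice $d=\min(r/2,\delta)$ gives $\Lambda^2=\frac12R^2[1+O(R^{-2/3})]$.

We equip the domain $X$ of $Q_\gamma$ with the norm

$$
\begin{aligned}
\|y\|_X^2={}&\int_0^1\Big[|a'|^2+|b'|^2+\frac{|a-b|^2}{r^2}+|a|^2+|b|^2\Big]r\,dr\\
&+\int_{r>1}f^2\Big[|\alpha'|^2+|\theta'|^2+\frac{|\alpha|^2+|\theta|^2}{r^2}+f^2|\alpha|^2\Big]r\,dr .
\end{aligned}
$$

Suppose $\|y\|_X\le1$. Sobolev's inequality in the variable $\ln r$ bounds $\theta$ on $[1,R/2]$. Equation (8), the Cauchy–Schwarz inequality and Eq. (11) then give

$$
|\theta|^2\le C\big(1+|\ln(1-s)|\big)\ \ (1\le r\le r_e),\qquad \|a\|_e\le C\delta,\qquad \|b\|_e^2\le\frac{CR\ln R}\delta . \tag{12}
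$$

By Eqs. (8) and (12), the indefinite term in Eq. (4), restricted to $r>T$, is at most $C(1/T+\delta/R)\|y\|_X^2$. Consequently $Q_1$ is uniformly bounded on $X$, and for a fixed large $T$,

$$
Q_1(y)\ge c\|y\|_X^2-C\int_0^T(|a|^2+|b|^2)\,r\,dr . \tag{13}
$$

Every sequence $y_R$ that is bounded in $X$ as $R\to\infty$ has a subsequence with two weak limits:

- The *core limit* $y_c$ is taken on bounded intervals of $r$.
- The *outer limit* $(h,\vartheta)$ is that of $\big(R\,(fa)(Rs),\,\theta(Rs)\big)$ in $L^2(s\,ds)\times H^1_{\rm loc}(0,1)$.

Let $Q_\infty$ be the form $Q_1$ of the infinite system, and define

$$
\mathcal D(\vartheta)=\int_0^1\rho\Big(|\vartheta'|^2+\frac{|\vartheta|^2}{s^2}\Big)s\,ds,\qquad Q_{\rm out}=\mathcal D(\vartheta)+2\int_0^1|h|^2s\,ds .
$$

Along such subsequences,

$$
\liminf Q_1(y_R)\ge Q_\infty(y_c)+Q_{\rm out}(h,\vartheta),\qquad \frac{B(y_R,\tilde y_R)}R\to\int_0^1(\bar h\tilde\vartheta+\bar\vartheta\tilde h)\,s\,ds . \tag{14}
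$$

The first statement follows from lower semicontinuity and the bound on the indefinite term, on letting $T\to\infty$. For the second, Eq. (12) and dominated convergence make $\theta(Rs)$, restricted to $1\le r\le r_e$, converge strongly in $L^2(s\,ds)$. The core contributes $O(1)$ to $B$, and the edge contributes $O(\sqrt{R\delta\ln R})=o(R)$. The same estimates give $|B(y)|\le CR\|y\|_X^2$.

We also need the known nondegeneracy of the scalar vortex [16]. For $y=(F'g_1,Fg_2/r)$, Eq. (6) gives

$$
Q_\infty(y)\ge\int_0^\infty\Big[F'^2|g_1'|^2+\frac{F^2}{r^2}|g_2'|^2+\frac{2FF'}{r^3}|g_1-g_2|^2\Big]r\,dr .
$$

This is an identity for compact support in $(0,\infty)$, and it extends by density and Fatou's lemma. Hence $Q_\infty\ge0$, and it can vanish only on multiples of the translation mode $(F',F/r)$.

### D. Splitting mode and spin waves

#### 1. Splitting mode

Let $\chi(s)$ be smooth, equal to one for $s\le1/4$ and zero for $s\ge1/2$. An opposite displacement of the two cores is represented by

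$$
Z=(a_0,f/r),\qquad a_0=\chi\sqrt\rho\,w'=\chi(f'+\tau f),\qquad \tau=\frac{\nu r}{R^2\rho}.
$$

This involves no approximation, since we retain the whole complement

$$
Y=\{y\in X:\langle f^2a_0,a\rangle=0\}.
$$

Equations (9) and (10) give

$$
I_R:=\|fa_0\|^2=I+O(1/R),\qquad B_R:=B(Z)=2\int a_0f\,dr\to1 . \tag{15}
$$

Moreover $Q_\gamma(Z)=Q_1(Z)+2I_R(\gamma-1)$, while $Q_\gamma(Z,y)=Q_1(Z,y)$ for $y\in Y$.

Write $Q_1(Z,y)=\langle\mathcal R_1,a\rangle+\langle\mathcal R_2,b\rangle$. For $r\le R/4$, Eq. (6) and $V'=2\rho\tau$ give

$$
\begin{aligned}
\mathcal R_1&=2\rho\tau f(w^2-1)-2f'\tau'-f\Big(\tau''+\frac{\tau'}r-\frac\tau{r^2}\Big)\\
&=\frac{2\nu}{R^2}\big[rf(w^2-1)-a_0\big]+O(r/R^4).
\end{aligned}
$$

By Eq. (9), $|\mathcal R_1|\le CR^{-2}(1+r)^{-1}$ for all $r\le R/2$. Beyond that radius, $\mathcal R_1=-2f/r^3$. Thus $|\langle\mathcal R_1,a\rangle|\le CR^{-2}\sqrt{\ln R}\,\|y\|_X$.

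The second residual is $\mathcal R_2=2(f'-a_0)/r^2$. Integration by parts gives

$$
\langle\mathcal R_2,f\theta\rangle=-\int f^2\Big[\frac{(1-\chi)\theta}r\Big]'dr-\frac{2\nu}{R^2}\int\chi w^2\theta\,dr . \tag{16}
$$

By Cauchy–Schwarz, the region $s>1-\epsilon$ contributes at most $CR^{-1}\sqrt{\epsilon+o(1)}\,\|y\|_X$. We conclude that $|Q_1(Z,y)|\le C\|y\|_X/R$ and that

$$
R\,Q_1(Z,y_R)\to\Phi(\vartheta):=-(1-\nu)\vartheta(1)-2\nu\int_0^1\vartheta\,ds , \tag{17}
$$

where the first term is absent for $\nu=1$.

For $y=Z$, dominated convergence gives

$$
R^2\langle\mathcal R_1,a_0\rangle\to2\nu\int_0^\infty[rF(F^2-1)-F']F'\,r\,dr=-2\nu\int_0^\infty\big[F'^2+\tfrac12(1-F^2)^2\big]r\,dr .
$$

Adding Eq. (16) with $\theta=1/r$, in which the dependence on $\chi$ cancels, we obtain

$$
R^2Q_1(Z)=-(1-\nu)-2\nu\ln(C_0R)+o(1). \tag{18}
$$

#### 2. Spin waves

From now on fix $K>0$ and let $|\gamma-1|\le K/R$. All limits below are uniform in this range. We first show that

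$$
Q_\gamma(y)\ge c\|y\|_X^2\qquad(y\in Y). \tag{19}
$$

Otherwise there are unit vectors $y_R\in Y$ with $\limsup Q_1(y_R)\le0$. Their core limit is nonzero by Eq. (13). By Eq. (14) it is a multiple of $(F',F/r)$. But the constraint defining $Y$ passes to the limit by Eq. (9), and it excludes this.

Next, every pair $h\in C_c^\infty(0,1)$, $\vartheta\in C_c^\infty(0,2)$ gives the outer limit of a sequence in $Y$. Take $\alpha=h(s)/(R\rho)$ and $\theta=\vartheta(s)$, and restore the constraint with an $O(R^{-2})$ multiple of a fixed function supported in the core. By Eq. (4), the $Q_\gamma$ product of this sequence with any sequence having an outer limit tends to the corresponding $Q_{\rm out}$ product. These test pairs are dense among pairs of finite $Q_{\rm out}$.

Since $B$ is compact, $Y$ has a real basis $e_k$ with

$$
Q_\gamma(e_k,e_{k'})=\delta_{kk'},\qquad B(e_k,e_{k'})=-\delta_{kk'}/\omega_k .
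$$

Label the positive values $\omega_1\le\omega_2\le\dots$, and use $k\le0$ for negative or infinite ones. Their limits are governed by the hydrodynamic problem

$$
-\frac1s(s\rho\phi_n')'+\frac\rho{s^2}\phi_n=\frac{z_n^2}2\phi_n,\qquad \rho\phi_n'\big|_{s=1}=0,\qquad\int_0^1\phi_n^2\,s\,ds=1 . \tag{20}
$$

Its eigenvalues $0<z_1<z_2<\dots$ are listed in Sec. III. We claim that $R\omega_n\to z_n$. Moreover, with a suitable sign, $e_n$ has core limit zero and outer limit $(-\phi_n/2,\ \phi_n/z_n)$.

Indeed, the test pairs and the min–max principle give $\limsup R\omega_n\le z_n$, and the bound on $B$ gives $R\omega_n\ge c$. Along a subsequence with $R\omega_n\to z$, the outer limit of $e_n$ satisfies $h=-z\vartheta/2$ and the differential equation and boundary condition in Eq. (20). By Eq. (14), the limits of $e_1,\dots,e_n$ are nonzero and linearly independent. Hence $z=z_n$. The limit of $B/R$ fixes the normalization and gives $Q_{\rm out}=1$. Equation (14) then forces $Q_\infty(y_c)=0$, and the constraint gives $y_c=0$.

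#### 3. Mixing elements

Put $p_k=Q_1(Z,e_k)$ and $t_k=B(Z,e_k)$. The sum $\sum p_k^2$ is the squared norm of the functional $Q_1(Z,\cdot)$ on $(Y,Q_\gamma)$. Equations (14) and (17), together with the test pairs, give

$$
R^2\sum_kp_k^2\to\mathcal S:=\sup_\vartheta\frac{\Phi(\vartheta)^2}{\mathcal D(\vartheta)}=\sum_n\frac{2\Phi(\phi_n)^2}{z_n^2}. \tag{21}
$$

Also,

$$
B(Z,y)=\langle a_0,b\rangle+\int fa\,dr=O(\sqrt{\ln R})\,\|y\|_X ,
$$

where the edge contributes only $\|a\|_e\|f/r\|_e=o(1)\|y\|_X$. Thus $\sum t_k^2=O(\ln R)$.

For fixed $n$, we claim that $t_n\to-\frac12\int_0^1\phi_n\,ds$. The term $\langle a_0,b\rangle$ and the contribution of bounded $r$ vanish with the core limit. The region $s>\epsilon$ is described by the outer limit.

It remains to control the intermediate region. Take a cutoff $\chi_1$ equal to one on $[2T,\epsilon R]$ and supported in $[T,2\epsilon R]$, with $|\chi_1'|\le C/r$. Test the equation for $e_n=(a,b)$ against $(\chi_1/(rf),0)$, corrected by $O(T^{-2})$ in the core so that it lies in $Y$. Equations (4) and (12) give

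$$
2\gamma\int\chi_1fa\,dr=-\omega_n\int\chi_1\theta\,dr+O(1/T)=O(\epsilon+1/T).
$$

Letting $R\to\infty$, and then $T\to\infty$ and $\epsilon\to0$, proves the claim.

The left side of Eq. (20) equals $-[\rho(\phi_n'+\phi_n/s)]'+\rho'\phi_n/s$. Integrating it gives

$$
\frac{z_n^2}2\int_0^1\phi_n\,ds=2\phi_n'(0)+\Phi(\phi_n). \tag{22}
$$

Since $Rp_n\to\Phi(\phi_n)/z_n$, we find $R(p_n+\omega_nt_n)\to-2\phi_n'(0)/z_n$. Therefore

$$
\omega_n(p_n+\omega_nt_n)^2=\sigma_n^2[1+o(1)],\qquad \sigma_n:=\frac{2|\phi_n'(0)|}{\sqrt{z_n}\,R^{3/2}}>0 . \tag{23}
$$

### E. Characteristic function

Insert $y=Z+\sum x_ke_k$ into Eq. (5). The components along $Y$ give $x_k=-(p_k+\omega t_k)/(1-\omega/\omega_k)$. The remaining equation is $\mathcal F(\omega)=0$, where

$$
\mathcal F(\omega)=Q_1(Z)+2I_R(\gamma-1)+B_R\,\omega-\sum_k\frac{(p_k+\omega t_k)^2}{1-\omega/\omega_k}. \tag{24}
$$

This reduction is exact. For real $\omega$, differentiation gives $\mathcal F'(\omega)=B(y)$. For $0\le\omega<\omega_1$, completing the square shows that $Q_\gamma+\omega B$ is positive (nonnegative) exactly when $\mathcal F(\omega)$ is.

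Fix $n_0$ with $z_{n_0}>2IK$, and put $\omega_*=2I_R(1-\gamma)/B_R$. Suppose $\operatorname{Re}\omega\ge0$ and $2R|\omega|\le z_{n_0}+z_{n_0+1}$. All denominators with $k\notin\{1,\dots,n_0\}$ are then bounded away from zero. Separating the poles of the other terms, we obtain

$$
\mathcal F(\omega)=B_R(\omega-\omega_*)+\sum_{n=1}^{n_0}\frac{\sigma_n^2[1+o(1)]}{\omega-\omega_n}+O\Big(\frac{\ln R}{R^2}\Big). \tag{25}
$$

## III. Deconfinement of half-quantum vortices

### A. Energetic threshold

**Result 1.** *In both traps, $1<\gamma_E<\infty$ at every size for which the SQV exists. As $R\to\infty$,*

$$
\gamma_E=1+\frac{1-\nu+2\nu\ln(C_0R)+\mathcal S+o(1)}{2IR^2}. \tag{26}
$$

For the lower bound, write $f'=f'_+-f'_-$ with $f'_\pm=\max(\pm f',0)$. Equation (6) gives

$$
Q_1\big((f'_+,f/r)\big)=-\langle f'_+,V'f\rangle-2\langle f'_-,f/r^3\rangle<0 .
$$

The inequality is strict because a trapped profile must decrease somewhere. As $Q_\gamma$ is continuous and increasing in $\gamma$, we have $\gamma_E>1$.

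If $\gamma_E$ were infinite, there would be vectors with $\|a\|^2+\|b\|^2=1$ and $Q_\gamma\le0$ as $\gamma\to\infty$. By compactness they would have a limit with $a=0$, $b\ne0$ and $\langle b,Ab\rangle\le0$. This contradicts $A>0$.

Finally, Eqs. (18), (21) and (24) give

$$
\mathcal F(0)=2I_R(\gamma-1)-R^{-2}\big[1-\nu+2\nu\ln(C_0R)+\mathcal S+o(1)\big].
$$

Since $Q_\gamma\ge0$ exactly when $\mathcal F(0)\ge0$, Eq. (26) follows with the help of Eq. (15).

### B. Resonance windows

Define the resonant couplings

$$
\gamma_n=1-\frac{B_R}{2I_R}\,\omega_n\big|_{\gamma=1}=1-\frac{z_n+o(1)}{2IR}. \tag{27}
$$

**Result 2.** *Fix $K>0$, $0<\epsilon<1$, and $n_0$ with $z_{n_0}>2IK$. For all sufficiently large $R$ and all $\gamma\ge1-K/R$, the following statements hold.*

*(a) If $|\gamma-\gamma_n|\le(1-\epsilon)\sigma_n/I$ for some $n\le n_0$, there is exactly one growing mode. It separates the two cores, and its growth rate is*

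$$
\operatorname{Im}\omega=\sqrt{\sigma_n^2-I^2(\gamma-\gamma_n)^2}\;[1+o(1)]. \tag{28}
$$

*(b) If $|\gamma-\gamma_n|\ge(1+\epsilon)\sigma_n/I$ for all $n\le n_0$, every Bogoliubov frequency is real.*

*In particular, $\gamma_D=1-[z_1+o(1)]/(2IR)$.*

We use the standard counting of modes by the sign of their energy [17]. By Eq. (19), $Q_\gamma$ is nonpositive on no two-dimensional subspace. By Eq. (5), modes with frequencies $\omega$ and $\omega'\ne\bar\omega$ are $Q_\gamma$-orthogonal. Since nonreal modes have zero energy, there is at most one growing mode. There is none if some real mode has $Q_\gamma\le0$. A zero $\omega>0$ of $\mathcal F$ with $\mathcal F'(\omega)\ge0$ provides such a mode, because its energy is $-\omega\mathcal F'(\omega)$.

For $\gamma\ge\gamma_E$ the form is nonnegative, so assume $\mathcal F(0)<0$. The min–max principle gives $\omega_n=\omega_n|_{\gamma=1}[1+O(1/R)]$. The scaled detunings are therefore

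$$
d_n:=\frac{\omega_*-\omega_n}{\sigma_n}=\frac{2I(\gamma_n-\gamma)}{\sigma_n}[1+o(1)]+o(1).
$$

It suffices to consider sequences $R\to\infty$ along which either one $d_n$ converges or all $|d_n|$ diverge.

Suppose first that $d_n\to d$. Put $\omega=\omega_n+\sigma_n\zeta$. Since $R^{-2}\ln R=o(\sigma_n)$, Eq. (25) gives

$$
\frac{\zeta\,\mathcal F}{\sigma_n}\to\zeta^2-d\,\zeta+1 ,
$$

locally uniformly as holomorphic functions of $\zeta$. For $|d|<2$, Hurwitz's theorem yields a zero with $\operatorname{Im}\zeta\to\sqrt{1-d^2/4}$, which is Eq. (28). At this zero $\sum|x_k|^2=O(1/R)$. The mode therefore tends to $(F',F/r)$ in the core and displaces the two components oppositely.

For $|d|>2$, the function $\zeta-d+1/\zeta$ increases through zero at its root with $|\zeta|>1$. So does $\mathcal F$ nearby, which excludes growing modes.

Suppose instead that all $|d_n|\to\infty$. The interval $|\omega-\omega_*|\le R^{-3/2}$ then contains no pole, and the sum in Eq. (25) is $o(R^{-3/2})$ on it. The condition $\mathcal F(0)<0$ implies $\omega_*\ge-CR^{-2}\ln R$. Hence $\mathcal F$ is negative at $\max(0,\omega_*-R^{-3/2})$ and positive at $\omega_*+R^{-3/2}$. It again has a positive zero with $\mathcal F'\ge0$.

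The density channel corresponds to $\gamma=1$, which lies outside every window. The sectors $l\ne1$ were excluded in Sec. II B. This proves Result 2.

Physically, a close HQV pair rotates at the frequency $\omega_*\simeq2I(1-\gamma)$. Its separation grows only if a spin wave of that frequency can absorb the released energy and angular momentum.

### C. Nonlinear stability below the energetic threshold

**Result 3.** *There is $c>0$ such that, for large $R$, the SQV is orbitally stable whenever $\gamma\ge1-c/R$ in the box, or $\gamma\ge1-c/R^{4/3}$ in the harmonic trap.*

Orbital stability means that a solution starting sufficiently close to the SQV in the energy norm stays close for all time, up to a constant phase in each component. We consider solutions that are continuous in this norm and conserve $E$, $N$ and the angular momentum $L$.

Put $\Omega=\kappa/(R\delta)$, with $\kappa$ small and fixed. The SQV is a critical point of the conserved functional

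$$
G=E-N-\Omega(L-N).
$$

In sector $l\ge1$, the quadratic part of $G$ is $\pi[Q^{(l)}_\gamma+l\Omega B]$. By monotonicity in $\gamma$, it is enough to examine $\gamma=1-\Omega/(4I)$. This also covers the density channel.

For $l=1$ we have $\Omega<\omega_1/2$, and Eq. (25) gives $\mathcal F(\Omega)=\frac12\Omega[1+o(1)]>0$. The form is positive.

For $l\ge2$, the angular terms of the integrand are

$$
r^{-2}\big[l^2(|a|^2+|b|^2)-2l(2-\Omega r^2)\operatorname{Re}\bar ab\big].
$$

They are positive definite for $0<\Omega r^2<4$, and at least $-\Omega^2r^2|a|^2$ elsewhere. Equations (8) and (11) give

$$
\Omega^2\int_{r>1}r^2|a|^2\,r\,dr\le C\kappa^2\big(\|f\alpha'\|^2+\|fa\|^2\big).
$$

For small $\kappa$, half of the remaining terms in Eq. (4) absorb this. The form is again positive.

For $l=0$, write $\eta=e^{i\varphi}(a+ib)$ with $a,b$ real. The form is $2\pi[\langle a,(H_1+2\gamma f^2)a\rangle+\langle b,H_1b\rangle]$, which vanishes only for $a=0$ and $b\propto f$.

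The Hessian of $G$ is thus nonnegative, and its kernel consists of the two phase rotations. Its spectrum is discrete; in the harmonic trap this uses $\Omega<2/R$. It is therefore coercive transverse to the kernel. The higher-order terms of $G$ are controlled by Sobolev's inequality. Near the SQV, the excess of $G$ is consequently comparable to the squared distance from its phase orbit. Conservation of $G$ proves Result 3.

### D. Box traps

For $\rho=1$, let $k_n$ be the positive zeros of $J_1'$, with $k_1\approx1.8412$. Equation (20) is solved by

$$
z_n=\sqrt2\,k_n,\qquad \phi_n(s)=\frac{\sqrt2\,k_n}{\sqrt{k_n^2-1}}\,\frac{J_1(k_ns)}{|J_1(k_n)|}.
$$

Moreover $\mathcal D(\vartheta)\ge2\int_0^1\vartheta\vartheta'\,ds=\vartheta(1)^2$, with equality for $\vartheta=s$. Hence $\mathcal S=1$, and

$$
\gamma_E=1+\frac{1+o(1)}{IR^2},\qquad
\gamma_n=1-\frac{k_n+o(1)}{\sqrt2\,IR},\qquad
\sigma_n^2=\frac{\sqrt2\,k_n^3}{(k_n^2-1)J_1(k_n)^2R^3}. \tag{29}
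$$

The first window lies at $\gamma_D\simeq1-1.302/(IR)$, and its peak growth rate is $3.30\,R^{-3/2}$.

### E. Harmonic trapping

For $\rho=1-s^2$, the substitution $\phi=s\,g(t)$ with $t=s^2$ turns Eq. (20) into

$$
t(1-t)g''+(2-3t)g'+\tfrac18(z^2-4)g=0 .
$$

Its admissible solutions are Jacobi polynomials, the dipolar Thomas–Fermi modes [18]:

$$
z_n=2\sqrt{2n^2-1},\qquad \phi_n=2\sqrt n\,s\,P^{(1,0)}_{n-1}(1-2s^2),\qquad \phi_n'(0)=2n^{3/2}.
$$

Equation (22) gives $\Phi(\phi_n)=-2/\sqrt n$, so that

$$
\mathcal S=2\sum_{n\ge1}\frac1{n(2n^2-1)}\approx2.223 .
$$

With $C_h=C_0e^{\mathcal S/2}\approx4.45$, we obtain

$$
\gamma_E=1+\frac{\ln(C_hR)+o(1)}{IR^2},\qquad
\gamma_n=1-\frac{\sqrt{2n^2-1}+o(1)}{IR},\qquad
\sigma_n^2=\frac{8n^3}{\sqrt{2n^2-1}\,R^3}. \tag{30}
$$

At $\gamma=1$ the two components decouple, which provides a check against known scalar results. The small root of Eq. (24) is then the precession frequency of a single vortex. In the box it is asymptotic to the image-vortex value $2/R^2$. In the harmonic trap, where $R=2\mu/\hbar\omega_\perp$, it is $(\hbar\omega_\perp^2/2\mu)\ln(8.90\,\mu/\hbar\omega_\perp)$ in physical units. This has the known logarithmic form [19], and the constant agrees with the value near $8.88$ used in Ref. [20].

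At equal $\Lambda$, the core integral cancels from the ratio of the two energetic shifts:

$$
\frac{\gamma_E^{\rm harm}-1}{\gamma_E^{\rm box}-1}\sim\frac12\ln\big(\sqrt2\,C_h\Lambda\big). \tag{31}
$$

Both trends reported in Ref. [7] thus hold asymptotically: the shift decays with size, and it is larger in the harmonic trap.

Table I compares the formulas with the published values. For orientation we use the simple approximant $F^2\approx r^2/(r^2+2)$ [15], which gives $I\approx1/12$. The approximant is crude, the clouds are small, and the two criteria differ, so the closeness of the agreement should not be overinterpreted. No derivation above relies on the table.

**Table I.** Leading terms of Eqs. (29)–(31), with $R=\Lambda$ for the box and $R=\sqrt2\Lambda$ for the harmonic trap. Values from Ref. [7] are in parentheses.

| $\Lambda$ | $\gamma_E$, box | $\gamma_E$, harmonic | Ratio of shifts |
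|---|---|---|---|
| 4 | 1.75 (1.9) | 2.21 (2.3) | 1.61 (1.44) |
| 8 | 1.19 (1.19) | 1.37 (1.38) | 1.96 (2.0) |

## IV. Conclusion

A trap separates the deconfinement point $c_2/c_0=1$ into two thresholds on opposite sides of one. The energetic threshold lies above one at every size. Its shift is of order $R^{-2}$, with an additional logarithm in the harmonic trap.

The threshold for exponential splitting in an isolated, axially symmetric cloud lies below one, and its shift has the larger order $R^{-1}$. Confinement therefore favors dissociation energetically but hinders it dynamically. As $c_2/c_0$ is lowered further, unstable and stable intervals alternate according to Eqs. (27) and (28). Measuring the splitting rate at tunable coupling would thus resolve the dipolar spin-wave spectrum.

These results concern the two-component mean-field model (1). Apart from $1<\gamma_E<\infty$, they are large-cloud statements, and we have not proved that the thresholds are monotone at every size. The window structure is established for any fixed number of resonances, that is, for $1-c_2/c_0=O(1/R)$. Extending it to the untuned coupling of sodium would require a treatment of overlapping resonances.

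## References

[1] G. E. Volovik and V. P. Mineev, JETP Lett. **24**, 561 (1976).

[2] U. Leonhardt and G. E. Volovik, JETP Lett. **72**, 46 (2000).

[3] S. W. Seo, S. Kang, W. J. Kwon, and Y. Shin, Phys. Rev. Lett. **115**, 015301 (2015).

[4] M. Eto, K. Kasamatsu, M. Nitta, H. Takeuchi, and M. Tsubota, Phys. Rev. A **83**, 063603 (2011).

[5] K. Kasamatsu, M. Eto, and M. Nitta, Phys. Rev. A **93**, 013615 (2016).

[6] S. Alama, L. Bronsard, and P. Mironescu, arXiv:1211.5657; S. Alama and Q. Gao, arXiv:1308.1064.

[7] S.-H. Shinn and U. R. Fischer, arXiv:1805.05623.

[8] P. Kuopanportti, S. Bandyopadhyay, A. Roy, and D. Angom, arXiv:1808.08223.

[9] J. Han, K. Kasamatsu, and M. Tsubota, arXiv:2111.02684.

[10] D. V. Skryabin, Phys. Rev. A **63**, 013602 (2000).

[11] E. Lundh and H. M. Nilsen, Phys. Rev. A **74**, 063620 (2006).

[12] H. Takeuchi, M. Kobayashi, and K. Kasamatsu, arXiv:1710.10810.

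[13] S. Patrick *et al.*, arXiv:2304.11638.

[14] R.-M. Hervé and M. Hervé, Ann. Inst. H. Poincaré C **11**, 427 (1994); X. Chen, C. M. Elliott, and Q. Tang, Proc. R. Soc. Edinburgh A **124**, 1075 (1994).

[15] V. L. Ginzburg and L. P. Pitaevskii, Sov. Phys. JETP **7**, 858 (1958); C. J. Pethick and H. Smith, *Bose–Einstein Condensation in Dilute Gases*, 2nd ed. (Cambridge University Press, 2008), Chap. 9.

[16] P. Mironescu, J. Funct. Anal. **130**, 334 (1995); M. del Pino, P. Felmer, and M. Kowalczyk, Int. Math. Res. Not. **2004**, 1511.

[17] R. S. MacKay, in *Hamiltonian Dynamical Systems*, edited by R. S. MacKay and J. D. Meiss (Hilger, Bristol, 1987), p. 137.

[18] T.-L. Ho and M. Ma, J. Low Temp. Phys. **115**, 61 (1999).

[19] A. L. Fetter and A. A. Svidzinsky, J. Phys.: Condens. Matter **13**, R135 (2001).

[20] S. Middelkamp, P. G. Kevrekidis, D. J. Frantzeskakis, R. Carretero-González, and P. Schmelcher, Phys. Rev. A **82**, 013646 (2010).
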